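\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\N}{\mathcal N}
\newcommand{\M}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\bc}{\mathbf c}
\newcommand{\mm}{\mathsf m}
\newcommand{\chr}{\chi^{\mathrm{res}}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\fus}{fus}

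\begin{document}
\title[Branching rules in category $\mathcal O$]{Branching rules for quantum toroidal $\gl_n$:\\ Macmahon modules and category $\mathcal O$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We restrict modules of quantum toroidal $\gl_n$ to the commuting quantum toroidal $\gl_m$ and $\gl_{n-m}$, for any $m$. We prove the conjecture of Feigin, Jimbo, Miwa and Mukhin on the decomposition of Macmahon modules. For every module in category $\cO$, we show that the $q$-character of the restriction is obtained from the original one by an explicit substitution.
\end{abstract}
\maketitle

\section{Introduction}
\subsection{Motivation: block diagonal subalgebras}
The quantum toroidal algebra $\E_n$ deforms the enveloping algebra of $n\times n$ matrices over a quantum torus. With coset conformal field theories in view, Feigin, Jimbo, Miwa and Mukhin \cite{FJMM} found the counterpart of block diagonal matrices. It consists of commuting copies $\E'$ of $\E_m$ and $\E''$ of $\E_{n-m}$, with modified parameters, in a completion of $\E_n$. They act on all lowest weight $\E_n$-modules.

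For $m=n-1$, the paper \cite{FJMM} decomposes Fock modules, their generic tensor products, and the submodules $\N$ of certain special tensor products. It ends with two conjectures (4.14 and 4.15; we follow the numbering of the 2013 arXiv text). The first predicts a family of modules generalizing the Macmahon modules. The second decomposes a Macmahon module into products of these. The method of \cite{FJMM} relies on a braid group action, so it needs integrability, which fails for Macmahon modules of generic level.

Since then, evaluation Wakimoto modules have been decomposed under $\E_1^{\otimes n}$ in \cite{FJM1}, modules over extensions of $\E_1\otimes\E_1$ have been built from Fock spaces in \cite{FJM2}, and a Yangian version of the subalgebras has been given in \cite{U}. To our knowledge, the decomposition of Macmahon modules has remained open, and no rule was known for a general module.

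\subsection{Motivation: geometry and determinants}
The algebras $\E'$ and $\E''$ correspond to the two charts of a partial resolution of $\C^2/\Z_n$. The series $X^+$ and $X^-$ below enumerate the fixed points of the Donaldson--Thomas and Pandharipande--Thomas vertices, cf.\ \cite{KN}. If spectral parameters are forgotten, our formula for Macmahon modules becomes an identity of the same kind as the crepant resolution formulas of \cite{Y,R}. Gluing along pairs of partitions is also familiar in physics \cite{PR,LL}.

Our proofs use no geometry. We arrange the Fock modules in an infinite matrix and show that restriction acts on it as matrix multiplication. The modules $\N$ are its minors, so they branch by the Cauchy--Binet formula, and Macmahon modules are limits of minors. A similar picture for quantum affine $\gl_N$ is due to Frenkel and Mukhin \cite{FM}. Non-intersecting paths were used for characters of toroidal modules in \cite{BFM} and for the construction of thin modules in \cite{FrM}.

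\subsection{The plan of the paper and the main results}
Section \ref{sec:alg} sets up notation. It also constructs modules $\M_{\ba,\bb}(u,K)$ of level $K$, where each of the boundary conditions $\ba,\bb$ consists of an integer and a \emph{pair} of partitions. Section \ref{sec:sub} recalls the subalgebras and shows that restriction commutes with tensor products up to a filtration.

Section \ref{sec:br} contains the branching rules, for all $n\ge2$ and $0<m<n$. After Fock modules and the modules $\N$ (Theorems \ref{thm:F} and \ref{thm:N}), we prove the two main results.

Theorem \ref{thm:M} gives the multiplicity free decomposition into irreducible modules
\[
\Res\M_{\ba,\bb}(u,K)\cong\bigoplus_{\bc}\M'_{\bc,\bb}(u,K)\boxtimes\M''_{\ba,\bc}(u,K)
\qquad(K^2\notin q_1^{n\Z}q_2^{\Z}).
\]
For all $K$ the two sides have the same $q$-character. Together with Proposition \ref{prop:M}, this contains both conjectures of \cite{FJMM}; see Remark \ref{rem:conj}.

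Theorem \ref{thm:O} states that $\chi(\Res V)=\Phi(\chi(V))$ for \emph{every} $V$ in category $\cO$. Here $\chi$ is the $q$-character and $\Phi$ is an explicit ring homomorphism. This determines the composition factors of $\Res V$ from $\chi(V)$.

For generic lowest weights the restriction is completely reducible and multiplicity free (Corollary \ref{cor:gen}). Both properties fail for some irreducible modules (Proposition \ref{prop:no}). For the remaining modules, such as Macmahon modules of special level or with a third boundary condition, we determine composition factors but not extensions.

\section{Quantum toroidal algebras}\label{sec:alg}
\subsection{Generators and relations}
Fix $q,d\in\C^\times$ and put $q_1=d/q$, $q_2=q^2$, $q_3=1/(dq)$. We assume that $q_1^aq_2^b=1$ with $a,b\in\Z$ only if $a=b=0$. Let $\E_n=\E_n(q_1,q_2,q_3)$, $n\ge1$, be the algebra of \cite[\S2.1]{FJMM}. It is generated by a central element $q^c$ and the coefficients of
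\[
E_i(z)=\sum_{k}E_{i,k}z^{-k},\quad F_i(z)=\sum_kF_{i,k}z^{-k},\quad
K_i^\pm(z)=K_i^{\pm1}e^{\pm(q-q^{-1})\sum_{r>0}H_{i,\pm r}z^{\mp r}},
\]
where $i\in\Z/n\Z$ is called the color. Put $[r]=(q^r-q^{-r})/(q-q^{-1})$ and
\[
a_{ij}(r)=\tfrac{[r]}{r}\bigl((q^r+q^{-r})\delta_{i,j}-d^r\delta_{i,j-1}-d^{-r}\delta_{i,j+1}\bigr).
\]
We shall need the relations
\begin{gather}
[H_{i,r},E_j(z)]=a_{ij}(r)q^{\frac{r-|r|}2c}z^rE_j(z),\quad
[H_{i,r},F_j(z)]=-a_{ij}(r)q^{\frac{r+|r|}2c}z^rF_j(z),\label{HE}\\
[H_{i,r},H_{j,s}]=\delta_{r+s,0}\,a_{ij}(r)[rc],\label{HH}\\
(q-q^{-1})[E_i(z),F_j(w)]=\delta_{i,j}\bigl(\delta(q^cw/z)K_i^+(z)-\delta(q^cz/w)K_i^-(w)\bigr),\label{EF}\\
\begin{aligned}
(z-q_1w)E_i(z)E_{i+1}(w)&=d(q_3z-w)E_{i+1}(w)E_i(z)&&(n\ge3),\\
(z-q_1w)(z-q_3w)E_0(z)E_1(w)&=(w-q_1z)(w-q_3z)E_1(w)E_0(z)&&(n=2).
\end{aligned}\label{EE}
\end{gather}
Currents of distinct non-adjacent colors commute.

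Let $P=\Z\ep_1\oplus\dots\oplus\Z\ep_n\oplus\Z\delta$, with $\ep_1,\dots,\ep_n$ orthonormal and $\delta$ orthogonal to $P$. Define $\ep_j$ for all $j\in\Z$ by $\ep_{j+n}=\ep_j+\delta$. Put $\al_i=\ep_{i+1}-\ep_i$, $\bar\al_i=\al_i-\delta_{i,0}\delta$ and $Q_+=\sum_i\Z_{\ge0}\al_i$. The height of $\sum d_i\al_i$ is $\sum d_i$. We grade $\E_n$ by $\deg E_{i,k}=\al_i=-\deg F_{i,k}$.

\subsection{Automorphisms}
Let $e_i(z),f_i(z),\psi_i^\pm(z),h_{i,r},\psi_i$ be the images of $E_i(z)$, $F_i(z)$, $K_i^\pm(z)$, $H_{i,r}$, $K_i$ under the inverse of the Miki automorphism \cite{M}. These \emph{perpendicular} generators satisfy the same relations with $q^c$ replaced by $C=\prod_iK_i^{-1}$, and $\prod_i\psi_i=q^c$. From now on $q^c=1$. We take the following facts from \cite[\S\S2.3--2.4]{FJMM}, with $[A,B]_p=AB-pBA$.

(P1) The degrees of $e_{i,k}$, $f_{i,k}$, $h_{i,k}$ are $\bar\al_i-k\delta$, $-\bar\al_i-k\delta$, $-k\delta$. The spectral shift, which multiplies $E_{i,k},F_{i,k},H_{i,k}$ by $u^k$, multiplies $e_0(z)$ by $u$ and $f_0(z)$ by $u^{-1}$. It fixes the other perpendicular currents.

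(P2) If $n=1$, then $H_{0,1}=e_{0,0}$. If $n\ge2$, then $e_{i,0},f_{i,0},\psi_i$ are the Chevalley generators of a copy of $U_q\widehat{\mathfrak{sl}}_n$ whose Cartan currents are $K_i^\pm(d^{-i}z)$, $i\ne0$.

(P3) If $n\ge2$, then $e_{i,0}=E_{i,0}$, $f_{i,0}=F_{i,0}$, $\psi_i=K_i$ for $i\ne0$. Moreover $e_{0,-1}=(-d)^nE_{0,1}$, $f_{0,1}=(-d)^{-n}F_{0,-1}$, and
\begin{align*}
H_{n-1,1}&=(-d)^{1-n}[[\cdots[e_{0,0},e_{1,0}]_{q^{-1}},\dots,e_{n-2,0}]_{q^{-1}},e_{n-1,0}]_{q^{-2}},\\
H_{0,1}&=(-d)^{1-n}[[\cdots[e_{1,1},e_{2,0}]_{q^{-1}},\dots,e_{n-1,0}]_{q^{-1}},e_{0,-1}]_{q^{-2}},\\
H_{n-1,-1}&=(-d)^{n-1}[f_{n-1,0},[f_{n-2,0},\dots[f_{1,0},f_{0,0}]_q\cdots]_q]_{q^2},\\
H_{0,-1}&=(-d)^{n-1}[f_{0,1},[f_{n-1,0},\dots[f_{2,0},f_{1,-1}]_q\cdots]_q]_{q^2}.
\end{align*}

For $n\ge2$ put $s_i=\delta_{i,0}-\delta_{i,n-1}$. The relations show that there is an automorphism $\rho$ fixing $C$ such that
\[
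\rho\,e_i(z)=z^{s_i}e_{i+1}(z),\quad \rho\,f_i(z)=z^{-s_i}f_{i+1}(z),\quad \rho\,\psi_i^\pm(z)=C^{\pm s_i}\psi_{i+1}^\pm(z).
\]

\begin{lem}\label{lem:rho}
We have $\rho K_i^\pm(z)=K_{i+1}^\pm(z)$. Up to monomial factors, $\rho$ sends $E_i(z),F_i(z)$ to $E_{i+1}(z),F_{i+1}(z)$.
\end{lem}
\begin{proof}
Put $o_i=\delta_{i,0}$. By (P3), $\rho K_i=K_{i+1}$, and there are $\xi_i\ne0$ such that
\begin{equation}\label{rhoE}
\rho E_{i,k+o_i}=\xi_iE_{i+1,k+o_{i+1}},\qquad \rho F_{i,k-o_i}=\xi_i^{-1}F_{i+1,k-o_{i+1}}
\end{equation}
for $k=0$. Also $\rho H_{j,\pm1}=H_{j+1,\pm1}$ for $j=n-1$. Suppose this holds for some $j$, and let $i=j-1$. Since $a_{ji}(\pm1)\neq0$, \eqref{HE} gives \eqref{rhoE} for all $k$, and \eqref{EF} then gives $\rho K_i^\pm(z)=K^\pm_{i+1}(z)$. Now go once around the cycle of colors.
\end{proof}

\subsection{Representations}
For $\kappa\in(\C^\times)^n$, let $\cO_\kappa$ be the category of $P$-graded modules $V$ such that $\dim V_\ga<\infty$, the degrees lie in finitely many cones $\ga+Q_+$, and $K_i$ acts on $V_\ga$ by $\kappa_iq^{(\al_i,\ga)}$. Category $\cO$ is the union of the $\cO_\kappa$. The value of $C$ is the \emph{level}.

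The following is standard; see \cite[\S2.5]{FJMM} and \cite{FJMM2}. The joint eigenvalues of the $K_i^\pm(z)$ on $V$ are expansions of rational functions $\Psi_i(z)$ with $\Psi_i(0)\Psi_i(\infty)=1$. The irreducible objects are the irreducible lowest weight modules $L(\Psi)$ for all such $\Psi$, with the lowest vector in any degree. The number of poles of $\Psi_i$ is the dimension of $L(\Psi)$ in degree $\al_i$ above the lowest.

Consider the multiplicative group $G=\Z/n\Z\times\C^\times$, and identify $\C^\times$ with the elements of color $0$. Put
\[
x=(-1,q_1),\qquad y=(1,q_3),\qquad t=q_2=(xy)^{-1}.
\]
The subgroup $\langle x,y\rangle$ is free of rank two and meets $\C^\times$ in $\Gamma=q_1^{n\Z}q_2^\Z$. The \emph{divisor} of $\Psi$ is the element $D\in\Z[G]$ whose coefficient at $(i,w)$ is the order of the pole of $\Psi_i$ at $w$. The $q$-character \cite{FR} is
\[
\chi(V)=\sum_{\ga,D}\dim V_{\ga,D}\;e^\ga\,Y[D],\qquad Y[D_1]Y[D_2]=Y[D_1+D_2],
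\]
where $V_{\ga,D}\subset V_\ga$ is the generalized eigenspace. For a monomial $\mm=e^\ga Y[D]$ we write $V_\mm=V_{\ga,D}$. Our series have finitely many terms in each degree and are supported in finitely many cones.

For fixed $\kappa$, $\chi(V)$ determines the multiplicities of the composition factors of $V$, defined by local composition series as in \cite[\S9.6]{K}. Hence it determines the $q$-character of the image of $V$ under the exact functors of restriction and tensor product used below.

For $B\in G$ of color $i$ put $A_B=e^{\al_i}Y[-(1-x)(1-y)(1-t)B]$. We call multiplication by $A_B$ \emph{adding the box} $B$. The next lemma is well known, cf.\ \cite{MY}.

\begin{lem}\label{lem:box}
Let $V\in\cO$ and $V_\mm\neq0$.

(i) $E_{i,k}V_\mm\subset\bigoplus_BV_{\mm A_B}$ and $F_{i,k}V_\mm\subset\bigoplus_BV_{\mm A_B^{-1}}$, with $B$ of color $i$.

(ii) If $\mm$ has a pole at $B$ and $V_{\mm A_B^{-1}}=0$, then some composition $V_\mm\to V_{\mm A_B}\to V_\mm$ of components of $E_{i,k}$ and $F_{i,l}$ is non-zero. If both spaces are one-dimensional, the pole is simple.
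\end{lem}
\begin{proof}
The $E_{i,k}$ span a finite-dimensional subspace of $\mathrm{Hom}(V_\ga,V_{\ga+\al_i})$. On it $\mathrm{ad}\,H_{j,r}=a_{ji}(r)S^r$, where $SE_{i,k}=E_{i,k+1}$. Write $E_{i,k}=\sum_wE^w_{i,k}$ according to the generalized eigenvalues $w$ of $S$. Then $E_{i,k}^w$ is $w^k$ times a polynomial in $k$. It shifts the eigenvalue of $H_{j,r}$ by $a_{ji}(r)w^r$, which amounts to multiplying $\mm$ by $A_{(i,w)}$. The same applies to $F$, and (i) follows.

By \eqref{EF}, the trace of $[E_{i,k},F_{i,l}]$ on $V_\mm$ contains $w^{k+l}$ times a polynomial of degree one less than the order of the pole at $(i,w)$. Only $E^w_{i,k}$ and $F^w_{i,l}$ contribute to this term. This gives (ii).
\end{proof}

Call a series \emph{connected} if it is a sum of distinct monomials, and each of them except the lowest has the form $\mm A_B$, where $\mm$ is a term with a pole at $B$ and $\mm A_B^{-1}$ is not a term. By Lemma \ref{lem:box}, a module with connected $q$-character is irreducible and tame: its eigenspaces are lines, each linked to the lowest one in both directions. A product of connected series is connected if their divisors lie on disjoint sets of cosets of $\langle x,y\rangle$.

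\begin{lem}\label{lem:fam}
Let $\mathcal A$ be the ring of regular functions on a Zariski open set $S\subset\C$. Let $\Psi^s$, $s\in S$, be lowest weights whose expansions at $0$ and $\infty$ have coefficients in $\mathcal A$. Let $S_0\subset S$ be infinite, and suppose that for each $\ga$ we have $\dim L(\Psi^s)_\ga=r_\ga$ for all but finitely many $s\in S_0$. Then there is an $\E_n\otimes\mathcal A$-module $\mathbb M$, with $\mathbb M_\ga$ free of rank $r_\ga$, whose fibre at each $s$ is a lowest weight module of lowest weight $\Psi^s$.
\end{lem}
\begin{proof}
Let $\mathbb M\subset\prod_sL(\Psi^s)$ be generated by the tuple of lowest vectors. An element of $\mathbb M_\ga$ vanishes if and only if it is killed by all monomials in the $F_{i,k}$ which take it to the lowest degree. The matrix pairing $F$-monomials with $E$-monomials has entries in $\mathcal A$, and its rank at $s$ is $\dim L(\Psi^s)_\ga$. So its rank over $\mathcal A$ is $r_\ga$, and $r_\ga$ suitable rows embed $\mathbb M_\ga$ in $\mathcal A^{r_\ga}$. Since $\mathcal A$ is a principal ideal domain, $\mathbb M_\ga$ is free.
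\end{proof}

In such a family, in one or several parameters, the characteristic polynomials of linear combinations of the $H_{i,r}$ are regular functions. So a formula for a graded piece of the $q$-character, whose zeros and poles depend regularly on the parameters, holds everywhere if it holds on a Zariski dense set. We call this \emph{interpolation}.

\subsection{Paths and the modules $\N$}
A \emph{path of type} $(a,b)\in\Z^2$ is a function $\pi:\Z\to\Z$ with $\pi(r-1)-\pi(r)\in\{0,1\}$, $\pi(r)=a$ for $r\gg0$, and $\pi(r)=b-r$ for $r\ll0$. Its vertices $(\pi(r),\pi(r)+r)$ trace the boundary of a Young diagram placed in the quadrant with corner $(a,b)$. The \emph{empty} path is $\max(a,b-r)$. For $u\in\C^\times$ put
\begin{gather*}
\mm_u(\pi)=e^{\deg\pi}\,Y\Bigl[u(1-t)\sum_r\bigl(\pi(r-1)-2\pi(r)+\pi(r+1)\bigr)x^{\pi(r)}y^{\pi(r)+r}\Bigr],\\
\deg\pi=\sum_{r>0,\ \pi(r-1)>\pi(r)}\ep_r\;-\sum_{r\le0,\ \pi(r-1)=\pi(r)}\ep_r .
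\end{gather*}
Raising $\pi(r)$ by one adds the box $ux^{\pi(r)}y^{\pi(r)+r}$. The degree of the empty path depends only on $p=b-a$, and we denote it by $\La(p)$.

Let $\F_{a,b}(u)$ be the Fock module $\F^{(p)}(w)$, $w=uq_1^aq_3^b$, of \cite[\S2.5]{FJMM}, with lowest vector in degree $\La(p)$. Its lowest weight is $(q^{-1}-qw/z)/(1-w/z)$ in color $p$ and $1$ in the other colors. Its $q$-character is $\sum_\pi\mm_u(\pi)$, summed over the paths of type $(a,b)$. By the theory of $n$-cores and $n$-quotients, its graded dimension is
\begin{equation}\label{dim}
\prod_{r>0}(1-e^{r\delta})^{-n}\sum_{\mu\in\Z^n,\ |\mu|=p}e^{\hat\mu},\qquad
\hat\mu=\sum_{i=1}^n\Bigl(\mu_i\ep_i+\tfrac{\mu_i(\mu_i-1)}2\delta\Bigr),\quad |\mu|=\sum_i\mu_i .
\end{equation}

The irreducible modules $\N$ of \cite[\S2.5]{FJMM} can be labelled by strictly decreasing $k$-tuples of integers $\ba,\bb$. These are the two partitions used there, shifted by $(0,-1,\dots,1-k)$ and by constants. The inequalities describing their basis become
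\begin{equation}\label{chN}
\chi(\N_{\ba,\bb}(u))=\sum_{\pi_1>\dots>\pi_k}\ \prod_{i=1}^k\mm_u(\pi_i),\qquad \pi_i\text{ of type }(a_i,b_i).
\end{equation}
Here $\kappa_i=q^{-k\delta_{i,0}}$.

\begin{lem}\label{lem:N}
The series \eqref{chN} is connected and equals $\det\bigl(\chi(\F_{a_i,b_j}(u))\bigr)_{i,j=1}^k$.
\end{lem}
\begin{proof}
A term determines the added boxes, hence the set $\{\pi_i(r)\}_i$ for each $r$. So the terms are distinct. If not all paths are empty, take the lowest non-empty one and remove a corner box $B=ux^Xy^{X+r}$ from it. The paths stay disjoint; let $\mm$ be the new term. One path now has an addable corner at $(X,X+r)$, and no path passes through $(X+1,X+r+1)$. So $B$ has coefficient $1$ in the divisor of $\mm$. Removing $B$ again would put two vertices at $(X,X+r)$, so $\mm A_B^{-1}$ is not a term.

Exchanging the tails of two paths at a common vertex preserves the product of their monomials. The determinant formula thus follows from the Lindstr\"om--Gessel--Viennot involution, as in \cite{BFM}.
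\end{proof}

\subsection{Macmahon modules}
A \emph{boundary of charge} $a\in\Z$ is a triple $\ba=(a;\la^+,\la^-)$, where $\la^\pm$ are partitions. Put $a_i^+=a-i+1+\la_i^+$ and $a_i^-=a+i-\la_i^-$ for $i\ge1$. For large $k$, let $\ba(k)$ be the $k$-tuple with entries $a-i+1+\la_i^+-\la^-_{k+1-i}$.

Let $\ba,\bb$ be boundaries of charges $a,b$, let $p=b-a$, and let $g_j$ be the empty path of type $(a+j,b+j)$. Define
\begin{align*}
X^+_{\ba,\bb}(u)&=Y[ux^ay^b]\sum_{\pi_1>\pi_2>\cdots}\ \prod_{i\ge1}\frac{\mm_u(\pi_i)}{\mm_u(g_{1-i})},\\
X^-_{\ba,\bb}(u)&=Y[-ux^ay^b]\sum_{\pi_1<\pi_2<\cdots}\ \prod_{i\ge1}\frac{\mm_u(\pi_i)}{\mm_u(g_{i})}.
\end{align*}
In $X^\pm$ the path $\pi_i$ has type $(a_i^\pm,b_i^\pm)$ and is empty for $i\gg0$. The series $X^\pm$ involves only the partitions with the same sign. If both partitions in $X^-$ are empty, it is a single monomial. If one is empty, it is a sum over reverse plane partitions whose shape is the other.

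The divisor of a term of $X^\pm$ is the coefficientwise sum of the divisors of its paths. So the proof of Lemma \ref{lem:N} shows that $X^\pm$ is connected.

\begin{prop}\label{prop:M}
There is a family over $\C[K^{\pm1}]$ of lowest weight modules $\M_{\ba,\bb}(u,K)$ with $\kappa_i=K^{-\delta_{i,p}}$ and
\[
\chi(\M_{\ba,\bb}(u,K))=X^+_{\ba,\bb}(u)\,X^-_{\ba,\bb}(uK^2).
\]
At $K=q^k$ the module surjects onto $\N_{\ba(k),\bb(k)}(u)$, with degrees shifted by $k\La(p)$. Up to any given height, this map is bijective for large $k$. If $K^2\notin\Gamma$, the module is irreducible and tame.
\end{prop}
\begin{proof}
Let all four partitions have at most $\ell$ parts, and consider \eqref{chN} for $\ba(k),\bb(k)$. For $\ell<i<k-\ell$ the empty paths numbered $i$ and $i+1$ differ by the constant $1$. Hence the Young diagram of $\pi_i$ contains that of $\pi_{i+1}$. If at most $N$ boxes are added, the paths with $\ell+N<i\le k-\ell$ are therefore empty, and the two groups of paths on either side vary independently. Translating a path by $(-k,-k)$ has the effect of replacing $u$ by $uq_2^k$. So, up to height $N$ above the lowest term and for large $k$,
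\begin{equation}\label{stab}
\chi(\N_{\ba(k),\bb(k)}(u))\equiv e^{k\La(p)}X^+_{\ba,\bb}(u)X^-_{\ba,\bb}(uq_2^k).
\end{equation}
Let $\Psi^K$ be the lowest weight given by $\kappa$ and the lowest term of $X^+_{\ba,\bb}(u)X^-_{\ba,\bb}(uK^2)$. At $K=q^k$ it is the lowest weight of $\N_{\ba(k),\bb(k)}(u)$. Apply Lemma \ref{lem:fam} with $S_0=\{q^k\}$ and interpolate \eqref{stab}. If $K^2\notin\Gamma$, the two factors lie on different cosets, so their product is connected.
\end{proof}

If both minus partitions are empty and $K^2\notin\Gamma$, this is the Macmahon module of \cite{FJMM2} with two boundary conditions. For $n\geq3$, thin modules attached to infinite configurations of paths are also constructed in \cite{FrM}, by explicit formulas, and these may well include ours. What we need is the family in $K$.

\section{Subalgebras and tensor products}\label{sec:sub}
\subsection{Fused currents}
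Fix $0<m<n$ and a choice of logarithms of $q_1,q_3$. Let
\[
\E'=\E_m(q_1',q_2,q_3'),\quad q_1'=q_1^{n/m};\qquad
\E''=\E_{n-m}(q_1'',q_2,q_3''),\quad q_3''=q_3^{n/(n-m)}.
\]
Objects attached to these algebras carry one or two primes. Note that $\Gamma'=\Gamma''=\Gamma$.

On a module in $\cO$, matrix elements of products of perpendicular currents are rational functions, with only the poles allowed by the quadratic relations. Put
\[
\fus\bigl(e_{i_1}(w_1z)\cdots e_{i_l}(w_lz)\bigr)=\lim_{z_1,\dots,z_l\to z}\ \prod_{j<l}\Bigl(1-\frac{z_{j+1}}{z_j}\Bigr)\,e_{i_1}(w_1z_1)\cdots e_{i_l}(w_lz_l).
\]
For $0<i<m$ and $0<j<n-m$ define
\begin{align*}
e_0'(z)&=\fus\bigl(e_m(q_1^{n-m}z)\cdots e_{n-1}(q_1z)e_0(z)\bigr),& e_i'(z)&=e_i\bigl(q_1^{i(n-m)/m}z\bigr),\\
e_0''(z)&=\fus\bigl(e_m(q_3^{m}z)\cdots e_{1}(q_3z)e_0(z)\bigr),& e_j''(z)&=e_{m+j}\bigl(q_3^{m(n-m-j)/(n-m)}z\bigr).
\end{align*}
The second line comes from the first by the symmetry $i\leftrightarrow-i$, $q_1\leftrightarrow q_3$, $m\leftrightarrow n-m$. The currents $f',f''$ are defined in the same way with the order of factors reversed. The currents $\psi'^\pm,\psi''^\pm$ are the corresponding ordinary products.

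\begin{thm}[{\cite[Theorems 3.1, 3.4]{FJMM}}]
After $f_0'$ and $f_0''$ are multiplied by suitable non-zero constants, these currents satisfy the relations of the perpendicular generators of $\E'$ and $\E''$, with $C'=C''=C$. The two sets of currents commute.
\end{thm}

We write $\Res V$ for the resulting $\E'\otimes\E''$-module and $\chr(V)$ for its $q$-character. On each graded piece, a mode of a fused current acts as a finite sum of elements of $\E_n$ \cite[\S3.1]{FJMM}. So $\Res$ is exact, and interpolation applies to $\chr$.

The gradings are matched by $\ep_i'=\ep_i$, $\ep''_j=\ep_{m+j}$ for $1\le i\le m$, $1\le j\le n-m$, and $\delta'=\delta''=\delta$. We have $\kappa'_i=\kappa_i$ and $\kappa''_j=\kappa_{m+j}$ for $i,j\neq0$, and the level is unchanged. The simple roots of $\E'$ and $\E''$ lie in $Q_+$. Hence Lemma \ref{lem:box} and the remarks on composition factors and connected series apply to $\Res V$.

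We may still rescale $e_0'$ and $f_0'$ by inverse constants, and likewise $e_0''$ and $f_0''$. By (P1) these are spectral shifts. They are fixed in Theorem \ref{thm:F}.

\subsection{Tensor products}
We apply the formal coproduct of \cite[\S2.2]{FJMM} to the \emph{perpendicular} generators. With $C_1=C\otimes1$ and $C_2=1\otimes C$, it reads $\Delta C=C_1C_2$ and
\begin{align*}
\Delta e_i(z)&=e_i(z)\otimes1+\psi_i^-(C_1z)\otimes e_i(C_1z),&\Delta\psi_i^+(z)&=\psi_i^+(z)\otimes\psi_i^+(C_1^{-1}z),\\
\Delta f_i(z)&=f_i(C_2z)\otimes\psi_i^+(C_2z)+1\otimes f_i(z),&\Delta\psi_i^-(z)&=\psi_i^-(C_2^{-1}z)\otimes\psi_i^-(z).
\end{align*}
By (P1), all sums are finite on $V\otimes W$ for $V,W\in\cO$. This is the tensor product meant from now on. Direct inspection gives $\Delta\rho=(\rho\otimes\rho)\Delta$.

Multiplicativity of $q$-characters is proved for closely related coproducts in \cite{L,N}. We include a proof in our setting, beginning with Fock modules.

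\begin{lem}\label{lem:mult}
For Fock modules $\F_1,\dots,\F_k$ we have $\chi(\F_1\otimes\dots\otimes\F_k)=\prod_j\chi(\F_j)$.
\end{lem}
\begin{proof}
Let $W$ be the tensor product, $w_j$ the pole of the lowest weight of $\F_j$, and $\Psi$ the product of the lowest weights. By interpolation we may take the $w_j$ generic. Then the tensor product formed with the standard generators \cite{FJMM,FJMM2} is defined and has the connected $q$-character $\prod_j\chi(\F_j)$. So it is $L(\Psi)$. As $W$ has the same graded dimension, it suffices to show that the lowest vector of $W$ has weight $\Psi$.

Let $n\ge2$. The diagrams without boxes of color $0$ span a finite-dimensional module $\F_j^0\subset\F_j$ over the algebra $U_q\widehat{\mathfrak{sl}}_n$ of (P2). All positive perpendicular modes kill it. So on $\bigotimes_j\F_j^0$ the coproduct reduces to
\[
e_{i,0}\mapsto e_{i,0}\otimes1+\psi_i^{-1}\otimes e_{i,0},\qquad f_{i,0}\mapsto f_{i,0}\otimes\psi_i+1\otimes f_{i,0}.
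\]
Conjugation by the operator acting as $q^{(\ga_1,\ga_2)}$ in bidegree $(\ga_1,\ga_2)$ turns this into the Drinfeld--Jimbo coproduct. For the latter, $q$-characters of finite-dimensional modules are multiplicative \cite{FR}. Hence $K_i^\pm(z)$ has eigenvalue $\Psi_i$ on the lowest vector for $i\neq0$. By Lemma \ref{lem:rho}, twisting by $\rho$ takes Fock modules to Fock modules and rotates the colors. It commutes with $\Delta$, so the case $i=0$ follows.

Let $n=1$; here we adapt \cite[Lemma 4.10]{FJMM}. By (P2), $\Delta H_{0,1}$ is $H_{0,1}\otimes1+1\otimes H_{0,1}$ plus terms raising the degree of the first factor. So $H_{0,1}$ has the same spectrum on $W$ as on $L(\Psi)$. Subtract its value on the lowest vector and divide by $a_{00}(1)$. The eigenvalues are then $w_j$ at height one, and $w_i+w_j$, $w_j(1+q_1)$, $w_j(1+q_3)$ with $i<j$ at height two.

Let $\mm$ be the lowest monomial of $W$. By Lemma \ref{lem:box}(ii), its poles are simple and lie among the $w_j$. Suppose $w_j$ is a pole and $q_2w_j$ is not a zero. Then $\mm A_{w_j}$ has a pole at $q_2w_j$, so $\mm A_{w_j}A_{q_2w_j}$ occurs in $W$. This gives the forbidden eigenvalue $w_j(1+q_2)$. Thus the lowest weight of $W$ is, up to sign, a product of some of the $k$ factors of $\Psi$. Since $K_0=q^{-k}$, it is $\Psi$.
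\end{proof}

\subsection{Restriction of tensor products}
\begin{lem}\label{lem:filt}
For $V,W\in\cO$, the module $\Res(V\otimes W)$ has a filtration, finite in each degree, with associated graded module $\Res V\otimes\Res W$.
\end{lem}
\begin{proof}
Let $\varpi(\ga)$ be the sum of the coefficients of $\ep_{m+1},\dots,\ep_n$ in $\ga$. Then $\varpi(\bar\al_m)=1$, $\varpi(\bar\al_0)=-1$, and $\varpi(\bar\al_i)=0$ otherwise. Filter $V\otimes W$ by lower bounds for $\varpi$ on the first factor. We claim that each generator of $\E'\otimes\E''$ acts by its own coproduct, plus terms which raise $\varpi$ on the first factor. This needs proof only for the fused $e$ and $f$ currents.

Apply $\Delta$ to the word defining $e_0'$ or $e_0''$ and expand. Each letter goes either to the first factor, as $e\otimes1$, or to the second, as $\psi^-\otimes e$. In every term the only poles through the point $z_1=\dots=z_l$ are simple poles along $z_j=z_{j+1}$, and the term survives the limit only if all of them are present.

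Suppose letter $j$ goes to the second factor and letter $j+1$ to the first. In the first factor, the $\psi^-$ coming from letter $j$ can be moved to the far left without passing letter $j+1$. There it contributes a polynomial. So there is no pole at $z_j=z_{j+1}$, and the term disappears. Hence the letters going to the first factor form an initial segment of the word. The full and the empty segment give the coproduct of the fused current. Any other initial segment contains $e_m$ but not $e_0$, so it raises $\varpi$.

For $f'_0$ and $f''_0$, moving $\psi^+$ to the right in the second factor shows that the first factor again receives an initial segment. These words begin with $f_0$ and end with $f_m$. So a proper non-empty initial segment again raises $\varpi$.
\end{proof}

\section{Branching rules}\label{sec:br}
\subsection{Fock modules}
For $m=n-1$ the next theorem is \cite[Theorem 4.9]{FJMM}. We give a different proof, valid for all $m$.

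\begin{thm}\label{thm:F}
The currents $e_0',e_0''$ can be normalized so that for all $a,b,u$
\[
\Res\F_{a,b}(u)\cong\bigoplus_{c\in\Z}\F'_{c,b}(u)\boxtimes\F''_{a,c}(u).
\]
\end{thm}

To find the spectral parameters we use the zero modes $S^{(1)}$ and $S^{(3)}$ of
\[
\fus\bigl(e_1(q_1^{n-1}z)\cdots e_{n-1}(q_1z)e_0(z)\bigr)\quad\text{and}\quad
\fus\bigl(e_{n-1}(q_3^{n-1}z)\cdots e_1(q_3z)e_0(z)\bigr).
\]
For $n=1$ both are $e_{0,0}$. Let $v_\mu$ span the part of $\F_{a,b}(u)$ of degree $\hat\mu$.

\begin{lem}\label{lem:S}
There are non-zero constants $\xi_1,\xi_3$, independent of $a,b,u,\mu$, such that
\[
S^{(1)}v_\mu=\xi_1\,u\,q_2^{-b}q_1^{-n\mu_1}v_\mu,\qquad S^{(3)}v_\mu=\xi_3\,u\,q_2^{-a}q_3^{n\mu_n}v_\mu .
\]
\end{lem}
\begin{proof}
Put $w=uq_1^aq_3^b$. If $n=1$, then $e_{0,0}=H_{0,1}$ acts on the lowest vector by $-qw$, as required. Let $n\geq2$. We recover the vertex operator realization \cite{S,T}.

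The matrix $(a_{ij}(r))$ has the non-zero eigenvalues $\frac{[r]}rq^r(1-\omega q_1^r)(1-\omega^{-1}q_3^r)$, where $\omega^n=1$. So the $h_{i,r}$ form a non-degenerate Heisenberg algebra. By \eqref{dim}, $\F_{a,b}(u)$ is the direct sum of the irreducible Heisenberg modules generated by the $v_\mu$. By \eqref{HE}, \eqref{HH} and (P1), on the summand of $v_\mu$ we have
\[
e_i(z)=\exp\Bigl(\sum_{r>0}\frac{h_{i,-r}}{[r]}z^r\Bigr)\exp\Bigl(-\sum_{r>0}\frac{h_{i,r}}{[r]}(qz)^{-r}\Bigr)\,Z_i\,z^{(\bar\al_i,\mu)+1}.
\]
Here $Z_i$ commutes with the Heisenberg algebra and $Z_iv_\mu\in\C v_{\mu+\bar\al_i}$. For $k=-(\bar\al_i,\mu)-1$ we have $f_{i,-k}v_\mu=0$ by degree, while $[e_{i,k},f_{i,-k}]v_\mu=-v_\mu$ by \eqref{EF}. So $Z_i$ is invertible.

Normal ordering $e_i(z_1)e_j(z_2)$ for $i\neq j$ produces the factor
\[
(1-q_1z_2/z_1)^{-\delta_{j,i+1}}(1-q_3z_2/z_1)^{-\delta_{j,i-1}}.
\]
Thus \eqref{EE} gives $Z_iZ_{i+1}=-dZ_{i+1}Z_i$ for $n\ge3$, and all other pairs commute. Hence $Z=Z_{n-1}\cdots Z_1Z_0$ commutes with every $Z_i$ and is a non-zero scalar. By (P1) this scalar is proportional to $w$. Twisting by $\rho$ changes the color of the Fock module by one, preserves $w$, and replaces $Z$ by $Z_0ZZ_0^{-1}$. So $Z/w$ does not depend on the color.

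Up to non-zero constants, the eigenvalues of $S^{(1)}$ and $S^{(3)}$ on $v_\mu$ are therefore
\[
w\prod_{i=1}^{n-1}q_1^{(n-i)(\bar\al_i,\mu)}=wq_1^{|\mu|-n\mu_1},\qquad
w\prod_{i=1}^{n-1}q_3^{i(\bar\al_i,\mu)}=wq_3^{n\mu_n-|\mu|}.
\]
It remains to substitute $|\mu|=b-a$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:F}]
The degrees with $\mu_{m+1}+\dots+\mu_n=c-a$ form a submodule $W_c$ of $\Res\F_{a,b}(u)$. By \eqref{dim}, it has the graded dimension of $\F'_{c,b}\boxtimes\F''_{a,c}$. Its lowest vector generates a module with an irreducible quotient $L(\Psi')\boxtimes L(\Psi'')$, and the $K'_i,K''_j$ take on it the same values as in these Fock modules. In particular $\Psi'_{b-c}(\infty)=q^{-1}$, so $\Psi'_{b-c}$ has a pole. So does $\Psi''_{c-a}$.

If $m\ge2$, then $W_c$ has dimension $\delta_{i,b-c}$ in degree $\al'_i$ above the lowest. So $\Psi'$ has exactly one pole, and $L(\Psi')$ is a Fock module. Likewise $L(\Psi'')$ is a Fock module if $n-m\geq2$. If $m=1$, then $W_c$ has dimension $n$ in degree $\delta$ above the lowest, of which $L(\Psi'')$ accounts for at least $n-1$. So again $\Psi'$ has one pole. The case $n-m=1$ is symmetric. Comparing dimensions, we get $W_c\cong\F'_{c,b}(u')\boxtimes\F''_{a,c}(u'')$ for some $u',u''$.

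We have $e_i'(q_1'^{\,m-i}z)=e_i(q_1^{n-i}z)$ and $e_j''(q_3''^{\,j}z)=e_{m+j}(q_3^{m+j}z)$ for $i,j\neq0$. Hence the operator $S^{(1)}$ of $\E'$ is that of $\E_n$, and the operator $S^{(3)}$ of $\E''$ is that of $\E_n$. Apply Lemma \ref{lem:S} to all three algebras. Since $q_1'^{\,m}=q_1^n$ and $q_3''^{\,n-m}=q_3^n$, the ratios $u'/u$ and $u''/u$ do not depend on $a,b,c,u$. Rescaling $e_0'$ and $e_0''$ makes them equal to $1$.
\end{proof}

We keep this normalization. Theorem \ref{thm:F}, Lemma \ref{lem:filt}, and Lemma \ref{lem:mult} for $\E'$ and $\E''$ give, for all Fock modules,
\begin{equation}\label{resmult}
\chr(\F_1\otimes\dots\otimes\F_k)=\prod_j\chr(\F_j).
\end{equation}

\subsection{The modules $\N$}
For $m=n-1$ the following is \cite[Theorem 4.12]{FJMM}.

\begin{thm}\label{thm:N}
For strictly decreasing $k$-tuples $\ba,\bb$ we have
\[
\Res\N_{\ba,\bb}(u)\cong\bigoplus_{c_1>\dots>c_k}\N'_{\bc,\bb}(u)\boxtimes\N''_{\ba,\bc}(u).
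\]
\end{thm}
\begin{proof}
By Lemmas \ref{lem:N} and \ref{lem:mult}, the class of $\N_{\ba,\bb}(u)$ is the alternating sum of the classes of $\bigotimes_i\F_{a_i,b_{\sigma(i)}}(u)$ over permutations $\sigma$. By \eqref{resmult} and Theorem \ref{thm:F},
\[
\chr(\N_{\ba,\bb}(u))=\det\Bigl(\sum_{c\in\Z}\chi(\F''_{a_i,c}(u))\,\chi(\F'_{c,b_j}(u))\Bigr)_{i,j}.
\]
Only finitely many $c$ contribute to each degree. By the Cauchy--Binet formula and Lemma \ref{lem:N}, this equals $\sum_\bc\chi(\N'_{\bc,\bb}(u))\chi(\N''_{\ba,\bc}(u))$.

By Lemma \ref{lem:box}(i), the restriction is a direct sum of submodules indexed by the class of the $\E'$-divisor modulo $(1-x')(1-y')(1-t)$. All terms with a given $\bc$ lie in the class of $u(1-t)\sum_ix'^{\,c_i}y'^{\,b_i}$. Now $1-t$ is not a zero divisor, and $x'$ has infinite order modulo $y'$. Dividing by $1-t$ and setting $y'=1$, we see that the class determines $\bc$. So each $\bc$ gives a direct summand. It has a connected $q$-character, hence is irreducible, and its lowest weight identifies it.
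\end{proof}

\subsection{Macmahon modules}
Put $\Theta(a,b,c)=\La'(b-c)+\La''(c-a)-\La(b-a)$. By Theorem \ref{thm:F}, this lies in $Q_+$, its height tends to infinity with $|c|$, and it vanishes for exactly one value $c=c(a,b)$. Explicitly, if $b-a=ln+r$ with $0\le r<n$, then $c(a,b)=b-lm-\min(r,m)$.

\begin{thm}\label{thm:M}
Let $\ba,\bb$ be boundaries of charges $a,b$, and let $\bc$ run over all boundaries of charge $c(a,b)$. For every $K\in\C^\times$,
\begin{equation}\label{chM}
\chr(\M_{\ba,\bb}(u,K))=\sum_\bc\chi(\M'_{\bc,\bb}(u,K))\,\chi(\M''_{\ba,\bc}(u,K)).
\end{equation}
If $K^2\notin q_1^{n\Z}q_2^\Z$, then
\[
\Res\M_{\ba,\bb}(u,K)\cong\bigoplus_\bc\M'_{\bc,\bb}(u,K)\boxtimes\M''_{\ba,\bc}(u,K),
\]
and the summands are irreducible, tame and pairwise non-isomorphic.
\end{thm}
\begin{proof}
Put $c=c(a,b)$, and let $\ell$ bound the lengths of the partitions in $\ba,\bb$. Fix $N$ and apply Theorem \ref{thm:N} to $\ba(k),\bb(k)$. The summand labelled by $(c_1,\dots,c_k)$ begins in degree $\sum_i\Theta(a(k)_i,b(k)_i,c_i)$ above the lowest. Suppose this has height at most $N$.

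The function $\Theta$ is invariant under a common shift of its arguments. So the weakly decreasing sequence $c_i+i-1$ is bounded independently of $k$, and it equals $c$ for all but $N$ of the indices $\ell<i\le k-\ell$. Hence for large $k$ the tuple is $\bc(k)$, where $\bc$ belongs to a finite set of boundaries of charge $c$ which does not depend on $k$.

Now use \eqref{stab} for $\E'$ and $\E''$. The degree shifts agree because $\Theta(a,b,c)=0$. By Proposition \ref{prop:M}, we obtain \eqref{chM} up to height $N$ at $K=q^k$ for all large $k$. Interpolation gives it for all $K$.

Let $K^2\notin\Gamma$. We separate the summands as in Theorem \ref{thm:N}. The $\E'$-divisor splits into two parts, lying on the different cosets $u\langle x',y'\rangle$ and $uK^2\langle x',y'\rangle$. Suppose $\bc$ and $\tilde\bc$ give the same class modulo $(1-x')(1-y')(1-t)$. Treating each part separately, we divide by $1-t$ and set $y'=1$. This yields
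\[
\sum_{i\geq1}\bigl(x'^{\,c_i^\pm}-x'^{\,\tilde c_i^\pm}\bigr)=0
\]
for both signs, so $\bc=\tilde\bc$. Thus each $\bc$ gives a direct summand. Its $q$-character is connected, so it is the irreducible module with the stated lowest weight.
\end{proof}

\begin{rem}\label{rem:conj}
Conjecture 4.15 of \cite{FJMM} is the case where $m=n-1$, $a=b=0$, and the minus partitions of $\ba,\bb$ are empty. Its summands are labelled by the sequences $l_r=\nu_r^+-\nu^+_{r+1}$ and $l_r'=\nu_r^--\nu^-_{r+1}$, where $\bc=(0;\nu^+,\nu^-)$. These determine the other summation indices used there. The modules of Conjecture 4.14 are the $\M_{\bc,\bb}$ of Proposition \ref{prop:M}. We have used our own normalization of spectral parameters and degrees, in which no shifts appear.
\end{rem}

The right hand sides of Theorems \ref{thm:F}, \ref{thm:N} and \ref{thm:M} involve modules of the same kind as the left hand sides. So the rules can be iterated, giving the restriction to $\E_{n_1}\otimes\dots\otimes\E_{n_r}$ for $n=n_1+\dots+n_r$.

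\subsection{Category $\cO$}
Write $B\in G$ uniquely as $uy^p$ with $u\in\C^\times$ and $0\le p<n$. Let $\ba=(0;\emptyset,\emptyset)$ and $\bb=(p;\emptyset,\emptyset)$. For a partition $\nu$ let $\bc_\nu=(\max(0,p-m);\emptyset,\nu)$. Define
\[
\cQ_B=\sum_\nu X'^{\,-}_{\bc_\nu,\bb}(u)\,X''^{\,-}_{\ba,\bc_\nu}(u).
\]
This is a sum over pairs of reverse plane partitions of the same shape $\nu$. The term $\nu=\emptyset$ is a monomial of degree $0$. By the properties of $\Theta$, all other terms have positive height, and there are finitely many of each height. So $\cQ_B$ is invertible, and there is a continuous ring homomorphism $\Phi$ with
\[
\Phi(e^\ga)=e^\ga,\qquad \Phi(Y[B])=\cQ_B^{-1}.
\]

\begin{thm}\label{thm:O}
Both $\chi$ and $\chr$ are multiplicative on tensor products in $\cO$. For every $V\in\cO$,
\[
\chr(V)=\Phi(\chi(V)).
\]
\end{thm}
\begin{proof}
Let $U=uy^p$ and $B=uK^2y^p$, and write $\M(U,B)=\M_{\ba,\bb}(u,K)$ with $\ba,\bb$ as above. Here $U$ and $B$ determine $K$ up to sign. The lowest divisor of $\M(U,B)$ is $U-B$. In \eqref{chM} the two partitions of $\bc$ are summed independently. Hence
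\begin{equation}\label{fact}
\chi(\M(U,B))=X_U\,Y[-B],\qquad \chr(\M(U,B))=\mathcal P_U\,\cQ_B,
\end{equation}
where $X_U$ and $\mathcal P_U$ are invertible series depending only on $U$.

By Lemma \ref{lem:mult} and \eqref{resmult}, $\chi$ and $\chr$ are multiplicative on tensor products of Fock modules. By Lemma \ref{lem:N}, the same holds for tensor products of the modules $\N$. By Proposition \ref{prop:M} and interpolation from the levels $K_j=q^{k_j}$, it holds for all products $\bigotimes_j\M(U_j,B_j)$. Call such a product \emph{standard}, allowing a shift of degree.

Every lowest weight is that of a standard module: pair the poles with the zeros in each color, and correct signs by factors with $K=-1$. All other composition factors of that module begin in higher degrees. By induction on the height, the class of any $V\in\cO_\kappa$ is an integer combination, finite in each degree, of standard modules in $\cO_\kappa$. This proves multiplicativity.

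Let $\mm$ be a monomial of $\chi(V)$, with $V\in\cO_\kappa$. It is the lowest monomial of an irreducible module in $\cO_\kappa$, and so is every monomial of every module in $\cO_\kappa$. By induction on the height, $\mm=\sum_Ln_L\chi(L)$ for unique integers $n_L$, where $L$ runs over the irreducible modules in $\cO_\kappa$. It suffices to prove that $\sum_Ln_L\chr(L)=\Phi(\mm)$.

Write $\mm=e^\ga\prod_jY[U_j-B_j]$, choosing the levels so that the corresponding standard module lies in $\cO_\kappa$. Take $\M(U_j,U_j)$ with $K=1$. By \eqref{fact},
\[
\sum_Ln_L\,\chi\Bigl(L\otimes\bigotimes_j\M(U_j,U_j)\Bigr)=e^\ga\chi\Bigl(\bigotimes_j\M(U_j,B_j)\Bigr).
\]
This is an equality of classes in $\cO_\kappa$, so it remains true with $\chr$ in place of $\chi$. Using multiplicativity and \eqref{fact}, we get
\[
\sum_Ln_L\chr(L)=e^\ga\prod_j\frac{\cQ_{B_j}}{\cQ_{U_j}}=\Phi(\mm).\qedhere
\]
\end{proof}

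\begin{cor}\label{cor:gen}
Let $V$ be a tensor product of modules $\N_{\ba_i,\bb_i}(u_i)$ and $\M_{\ba_j,\bb_j}(u_j,K_j)$. Suppose all the numbers $u_i$, $u_j$, $u_jK_j^2$ are distinct modulo $\Gamma$. Then $V$ is irreducible, and $\Res V$ is the tensor product of the restrictions of the factors. Expanding by Theorems \ref{thm:N} and \ref{thm:M} writes it as a direct sum of pairwise non-isomorphic irreducible modules.
\end{cor}
\begin{proof}
By Theorem \ref{thm:O}, all $q$-characters involved are products of connected series on different cosets. The summands are separated coset by coset, as in Theorem \ref{thm:M}.
\end{proof}

In particular, $\Res L(\Psi)$ is completely reducible and multiplicity free whenever $\Psi$ is a product of lowest weights of modules $\M(U_j,B_j)$ with all $U_j,B_j$ in different cosets of $\langle x,y\rangle$.

\subsection{A restriction which is not completely reducible}
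Some genericity is needed in Corollary \ref{cor:gen}.

\begin{prop}\label{prop:no}
Let $\Psi$ be the square of the lowest weight of $\F_{0,0}(1)$. Then $\Res L(\Psi)$ is not completely reducible, and it has a composition factor of multiplicity two.
\end{prop}
\begin{proof}
Put $u_\pm=1\pm\sqrt s$, and let $\Psi^s$ be the product of the lowest weights of $\F_{0,0}(u_\pm)$. For generic $s$ we have $L(\Psi^s)=\F_{0,0}(u_+)\otimes\F_{0,0}(u_-)$. So Lemma \ref{lem:fam} gives a family $\mathbb M$ over $\C[s,(1-s)^{-1}]$. The module $\mathbb M_{\al_0}$ has rank two. Its fibre at $s=0$ is $L(\Psi)_{\al_0}$, because $\Psi_0$ has a double pole. For degree reasons, this space is killed by all $F'_{i,k}$ and $F''_{j,k}$.

For generic $s$, the fibre of $\mathbb M_{\al_0}$ is spanned by the lowest vectors of the two summands with $(c_+,c_-)=(-1,0)$ and $(0,-1)$. At $s=0$ their weights coincide, which gives the multiplicity two.

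The operator $H=\sum_iH'_{i,1}$ has eigenvalues $-q(u_\pm/q_1'+u_\mp)$ on these two vectors. The discriminant of its characteristic polynomial is $4q^2(1-1/q_1')^2s$. If $H$ were scalar at $s=0$, the discriminant would be divisible by $s^2$. So $H$ is a Jordan block on $L(\Psi)_{\al_0}$. But in a completely reducible module, $H$ is diagonalizable on the vectors killed by all $F'_{i,k}$ and $F''_{j,k}$.
\end{proof}

\begin{thebibliography}{FJMM2}
\bibitem[BFM]{BFM} M. Bershtein, B. Feigin, G. Merzon, \emph{Plane partitions with a ``pit'': generating functions and representation theory}, arXiv:1512.08779.
\bibitem[FJM1]{FJM1} B. Feigin, M. Jimbo, E. Mukhin, \emph{Evaluation modules for quantum toroidal $\gl_n$ algebras}, arXiv:1709.01592.
\bibitem[FJM2]{FJM2} B. Feigin, M. Jimbo, E. Mukhin, \emph{Extensions of a commuting pair of quantum toroidal $\gl_1$}, arXiv:2512.21750.
\bibitem[FJMM]{FJMM} B. Feigin, M. Jimbo, T. Miwa, E. Mukhin, \emph{Branching rules for quantum toroidal $\gl_n$}, Adv. Math. \textbf{300} (2016), 229--274; arXiv:1309.2147.
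\bibitem[FJMM2]{FJMM2} B. Feigin, M. Jimbo, T. Miwa, E. Mukhin, \emph{Representations of quantum toroidal $\gl_n$}, J. Algebra \textbf{380} (2013), 78--108.
\bibitem[FrM]{FrM} M. Freitas, E. Mukhin, \emph{Thin modules for quantum toroidal $\gl_n$}, arXiv:2611.41233.
\bibitem[FM]{FM} E. Frenkel, E. Mukhin, \emph{The Hopf algebra $\mathrm{Rep}\,U_q\widehat{\gl}_\infty$}, arXiv:math/0103126.
\bibitem[FR]{FR} E. Frenkel, N. Reshetikhin, \emph{The $q$-characters of representations of quantum affine algebras and deformations of $W$-algebras}, Contemp. Math. \textbf{248} (1999), 163--205.
\bibitem[K]{K} V. Kac, \emph{Infinite dimensional Lie algebras}, 3rd ed., Cambridge University Press, 1990.
\bibitem[KN]{KN} T. Kimura, G. Noshita, \emph{Gauge origami and quiver W-algebras IV: Pandharipande--Thomas $qq$-characters}, arXiv:2508.12125.
\bibitem[L]{L} D. Laurie, \emph{Tensor products, $q$-characters and $R$-matrices for quantum toroidal algebras}, arXiv:2503.08839.
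\bibitem[LL]{LL} W. Li, P. Longhi, \emph{Gluing two affine Yangians of $\gl_1$}, JHEP \textbf{10} (2019), 131.
\bibitem[M]{M} K. Miki, \emph{Toroidal braid group action and an automorphism of toroidal algebra $U_q(\mathfrak{sl}_{n+1,tor})$}, Lett. Math. Phys. \textbf{47} (1999), 365--378.
\bibitem[MY]{MY} E. Mukhin, C. Young, \emph{Affinization of category $\cO$ for quantum groups}, Trans. Amer. Math. Soc. \textbf{366} (2014), 4815--4847.
\bibitem[N]{N} A. Negu\c t, \emph{A new new coproduct on quantum loop algebras}, arXiv:2602.01130.
\bibitem[PR]{PR} T. Proch\'azka, M. Rap\v c\'ak, \emph{Webs of W-algebras}, JHEP \textbf{11} (2018), 109.
\bibitem[R]{R} D. Ross, \emph{Donaldson--Thomas theory and resolutions of toric transverse $A$-singularities}, arXiv:1409.7011.
\bibitem[S]{S} Y. Saito, \emph{Quantum toroidal algebras and their vertex representations}, Publ. RIMS \textbf{34} (1998), 155--177.
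\bibitem[T]{T} A. Tsymbaliuk, \emph{Several realizations of Fock modules for quantum toroidal algebras of $\mathfrak{sl}(n)$}, arXiv:1603.08915.
\bibitem[U]{U} M. Ueda, \emph{Commuting subalgebras of affine super Yangians arising from edge contractions}, SIGMA (2026), 007; arXiv:2407.15367.
\bibitem[Y]{Y} B. Young, with an appendix by J. Bryan, \emph{Generating functions for colored 3D Young diagrams and the Donaldson--Thomas invariants of orbifolds}, Duke Math. J. \textbf{152} (2010), 115--153.
\end{thebibliography}
\end{document}
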